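\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\Ass{\operatorname{Ass}}
\def\Cone{\operatorname{Cone}}
\def\D{\mathsf{D}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\Gdim{\operatorname{G-dim}}
\def\Gid{\operatorname{Gid}}
\def\Hom{\operatorname{Hom}}
\def\id{\operatorname{id}}
\def\lt{\otimes^{\mathbf{L}}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\pd{\operatorname{pd}}
\def\Rfd{\operatorname{Rfd}}
\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\spec{\operatorname{Spec}}
\def\Tor{\operatorname{Tor}}

\begin{document}
\allowdisplaybreaks
\title[Ext and Tor modules and the dimensions of both arguments]{Finitely many Ext or Tor modules detect the homological dimensions of both arguments}
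\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be nonzero finitely generated modules over a commutative Noetherian local ring $R$.
We prove that if $\operatorname{Ext}^i_R(M,N)$ has finite injective dimension for $0\le i\le\dim R$, then $M$ has finite projective dimension and $N$ has finite injective dimension.
If $\operatorname{Tor}_i^R(M,N)$ has finite projective dimension for $0\le i\le\operatorname{depth}R$, then so do $M$ and $N$.
Neither statement has any further hypothesis on the ring or the modules.
We also treat Ext modules of finite projective dimension, where a hypothesis is unavoidable unless $R$ is Gorenstein.
\end{abstract}
\maketitle

\section{Introduction}

All rings in this paper are commutative and Noetherian.
Let $M$ and $N$ be nonzero finitely generated modules over a local ring $R$, and write $\pd$ and $\id$ for projective and injective dimension.
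Two formulas of Foxby \cite{F} give the equivalences
\begin{align}
\tag{I} \id_R\RHom_R(M,N)<\infty&\iff\pd_RM<\infty\ \text{ and }\ \id_RN<\infty,\\
\tag{II} \pd_R(M\lt_RN)<\infty&\iff\pd_RM<\infty\ \text{ and }\ \pd_RN<\infty.
\end{align}
There is also a conditional equivalence \cite{CS,MMN}: when $N$ has finite G-dimension,
\begin{equation}
\tag{III} \pd_R\RHom_R(M,N)<\infty\iff\pd_RM<\infty\ \text{ and }\ \pd_RN<\infty.
\end{equation}
The left-hand sides involve all Ext or Tor modules at once.
A recent line of work asks how much survives when only finitely many of these modules are known to have finite homological dimension; see \cite{CDK,GT,HJM,K,MMN} for instance.

The results of this kind known to us assume one of two things in addition.
Either the higher Ext or Tor modules in the given range vanish, as in \cite{CDK,GT}, or one of $M$ and $N$ is known in advance to have finite homological dimension.
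For example, Kimura \cite[Theorem 1.1]{K}, building on Holanda, Jorge-P\'erez and Mendoza-Rubio \cite{HJM}, proved the following: \emph{if $\pd_RN<\infty$} and $\Ext^i_R(M,N)$ has finite projective dimension for $0\le i\le\Rfd_RM$, then $\pd_RM<\infty$.
Here $\Rfd_RM=\sup\{\depth R_\p-\depth M_\p\mid\p\in\spec R\}$.
Such a theorem transfers finiteness from one module to the other.
It is natural to ask whether finitely many Ext or Tor modules can establish it for both.

Our main results show that they can.
The forward implications in (I), (II) and (III) all hold when the derived complex is replaced by its first $\dim R+1$ homology modules.

\begin{thm}{\rm[Corollary \ref{inj}]}\label{main1}
Let $R$ be a local ring, and let $M$ and $N$ be nonzero finitely generated $R$-modules.
If $\id_R\Ext^i_R(M,N)<\infty$ for all $0\le i\le\dim R$, then $\pd_RM<\infty$ and $\id_RN<\infty$.
\end{thm}

\begin{thm}{\rm[Corollary \ref{tor cor}]}\label{main2}
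Let $R$ be a local ring, and let $M$ and $N$ be nonzero finitely generated $R$-modules.
\begin{enumerate}[\rm(1)]
\item If $\pd_R\Tor_i^R(M,N)<\infty$ for all $0\le i\le\Rfd_RN$, then $\pd_RN<\infty$.
\item If $\pd_R\Tor_i^R(M,N)<\infty$ for all $0\le i\le\depth R$, then $\pd_RM<\infty$ and $\pd_RN<\infty$.
\end{enumerate}
\end{thm}

\begin{thm}{\rm[Corollary \ref{proj}]}\label{main3}
Let $R$ be a local ring, and let $M$ and $N$ be nonzero finitely generated $R$-modules with $\pd_R\Ext^i_R(M,N)<\infty$ for all $0\le i\le\depth R$.
If $N$ has finite G-dimension, then $\pd_RM<\infty$ and $\pd_RN<\infty$.
In particular, this conclusion holds whenever $R$ is Gorenstein.
\end{thm}

Theorem \ref{gid} is a counterpart of Theorem \ref{main3} for injective dimension.
Even the first case of Theorem \ref{main2}(1) appears to be new: \emph{if $N$ is maximal Cohen--Macaulay and $M\otimes_RN$ has finite projective dimension, then $N$ is free.}
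Celikbas, Dey and Kobayashi \cite{CDK} obtained this conclusion for totally reflexive $N$, in their study of a question of Wiegand.

The difficulty is that nothing is known about the Ext or Tor modules beyond the given range, and infinitely many of them may a priori be nonzero.
We do not try to bound them.
Instead we tensor with one of the two arguments a second time, and show that the transposition of the two equal factors survives truncation.
Over the residue field, this symmetry forces the whole minimal free resolution of the repeated factor to be no larger than that of a perfect complex.
Transpositions of equal tensor factors have been used for the canonical module in work on the Tachikawa conjecture \cite{ABS}, and reducing one modulo the maximal ideal is the key step of \cite[Lemma 2.1]{GK}.
There the transposition is shown to be the identity on a module; here it is used to compare two truncations of a complex.

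The paper is arranged as follows.
Section 2 fixes notation and states the questions that we answer.
Section 3 contains the proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}.
Section 4 gives examples that show the limits of these theorems, and ends with versions for complete intersection dimension.

\section{Notation and Motivation}

We first set up the notation, and then formulate the questions behind this work.

\begin{dfn}
Let $(R,\m,k)$ be a local ring.

(1) Complexes are indexed cohomologically, and $\D(R)$ is the derived category of $R$.
For a complex $X$, we write $\inf X$ and $\sup X$ for the infimum and supremum of $\{i\mid H^i(X)\ne0\}$.
The full subcategory $\D^-(R)$ (resp.\ $\D^+(R)$) consists of the complexes with finitely generated cohomology modules and $\sup X<\infty$ (resp.\ $\inf X>-\infty$).
We set $\D^{\mathrm b}(R)=\D^-(R)\cap\D^+(R)$.
The soft truncations are denoted by $\tau^{\le j}X$, $\tau^{>j}X$, and so on.
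We omit the ring from the notation when it is clear.

(2) A complex is \emph{perfect} if it is isomorphic in $\D(R)$ to a bounded complex of finitely generated free modules.
We put
$$
X^*=\RHom_R(X,R),\qquad T(X)=H(k\lt_RX),\qquad\depth X=\inf\RHom_R(k,X).
$$
Thus $T$ is a functor from $\D(R)$ to graded $k$-vector spaces.

(3) A complex $B\in\D^{\mathrm b}(R)$ is \emph{semidualizing} if the homothety morphism $R\to\RHom_R(B,B)$ is an isomorphism; see \cite{C2}.
We always shift $B$ so that $\sup B=0$, and we write $X^\dag=\RHom_R(X,B)$.
A finitely generated module $N$ is \emph{$B$-reflexive} if $N^\dag\in\D^{\mathrm b}(R)$ and the biduality morphism $N\to N^{\dag\dag}$ is an isomorphism.
A complex is \emph{$B$-perfect} if it is isomorphic to $P^\dag\cong P^*\lt B$ for some perfect complex $P$.

(4) We denote G-dimension and Gorenstein injective dimension by $\Gdim$ and $\Gid$; see \cite{C}.
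\end{dfn}

The following facts are standard; see \cite{BH,C,CFH}.
We use them freely.

\begin{rem}\label{facts}
Let $(R,\m,k)$ be a local ring.

(1) For $X,Y\in\D^-(R)$ there is a natural K\"unneth isomorphism $T(X\lt Y)\cong T(X)\otimes_kT(Y)$, compatible with the symmetry of the tensor product.
The top nonzero degree of $T(X)$ is $\sup X$, and $X$ is perfect if and only if $T(X)$ is finite-dimensional.
Hence for nonzero $X$ and $Y$ one has $\sup(X\lt Y)=\sup X+\sup Y$, and $X\lt Y$ is perfect if and only if both factors are.

(2) For $X\in\D^-(R)$ and $Y\in\D^+(R)$ one has $\inf\RHom(X,Y)\ge\inf Y-\sup X$.
In particular, $\Hom_{\D(R)}(X,Y)=0$ if $\sup X<\inf Y$.

(3) Let $X\in\D^-(R)$ and $Y\in\D^+(R)$ be nonzero.
Then $\inf Y\le\depth Y<\infty$, and $\depth Y=\inf Y$ if $\m$ is associated to $H^{\inf Y}(Y)$.
The isomorphism $\RHom_R(k,\RHom_R(X,Y))\cong\RHom_k(k\lt X,\RHom_R(k,Y))$ gives
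$$
\depth\RHom(X,Y)=\depth Y-\sup X.
$$
In particular, $\depth B=\depth R$ for every semidualizing complex $B$.

(4) Let $B$ be semidualizing and $P$ perfect.
Biduality $P\to P^{\dag\dag}$ is an isomorphism, so for every complex $X$ the map
$$
\Hom_{\D(R)}(X,P)\to\Hom_{\D(R)}(P^\dag,X^\dag),\qquad\alpha\mapsto\alpha^\dag
$$
is bijective.
It follows that the $B$-perfect complexes form a triangulated subcategory of $\D(R)$.

(5) For $B=R$, the $B$-perfect complexes are the perfect ones, and the $B$-reflexive modules are those of finite G-dimension.
Such a module has depth at most $\depth R$, unless it is zero.
For a dualizing complex $B=D$, every finitely generated module is $D$-reflexive, and a complex in $\D^{\mathrm b}(R)$ is $D$-perfect if and only if it has finite injective dimension.
Moreover, $\depth_{R_\p}D_\p=\depth R-\dim R/\p$ for all $\p\in\spec R$.

(6) Let $D$ be a dualizing complex and $M$ a finitely generated module with $\Gid_RM<\infty$.
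Then $\RHom(D,M)\in\D^{\mathrm b}(R)$ and $D\lt\RHom(D,M)\cong M$ by \cite[Theorem 4.4]{CFrH}.
\end{rem}

In the questions below, $M$ and $N$ are nonzero finitely generated modules over a local ring $R$.
If the first few modules $\Ext^i_R(M,N)$ have finite injective dimension, then (I) shows that $\pd_RM<\infty$ is \emph{equivalent} to $\id_RN<\infty$; see \cite[Section 1]{K}.
This leaves open whether both can fail.

\begin{ques}\label{q1}
Suppose that $\id_R\Ext^i_R(M,N)<\infty$ for all $0\le i\le\dim R$.
Must $\pd_RM$ and $\id_RN$ be finite?
\end{ques}

For Ext modules of finite projective dimension, the analogous equivalence of $\pd_RM<\infty$ and $\pd_RN<\infty$ was asked for in \cite[Section 6]{HJM}.
It is proved in \cite{HJM} for Cohen--Macaulay rings, and in \cite{K} for the range $0\le i\le\Rfd_RM$.
Here both conditions can fail (Example \ref{hyp}), so the question is when they hold.

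\begin{ques}\label{q2}
Suppose that $\pd_R\Ext^i_R(M,N)<\infty$ for all $0\le i\le\depth R$.
Must $\pd_RM$ and $\pd_RN$ be finite if $R$ is Gorenstein, or more generally if $\Gdim_RN<\infty$?
\end{ques}

Finally, Celikbas, Dey and Kobayashi \cite{CDK} constructed modules of infinite projective dimension whose tensor product has finite projective dimension.
They showed that this cannot happen if $\Tor_i^R(M,N)=0$ for $1\le i\le\pd_R(M\otimes_RN)$; see \cite{T} for a version with complete intersection dimension and for related results.

\begin{ques}\label{q3}
Is it enough that these Tor modules have finite projective dimension?
\end{ques}

All three questions are answered affirmatively in the next section.

\section{Main results}

In this section $(R,\m,k)$ is a local ring, except in Corollary \ref{global}.
We need three lemmas.
The first is the transposition argument on which all our results rest.

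\begin{lem}\label{swap}
Let $A,Y\in\D^-(R)$ and put $X=A\lt Y$.
Let
$$
Z\to X\xrightarrow{\alpha}P\to Z[1]
$$
be an exact triangle with $P$ perfect, and let $\beta:X\to W$ be a morphism in $\D^-(R)$.
Suppose that $T(\beta)\ne0$ and $\Hom_{\D(R)}(Z\lt Y,W\lt Y)=0$.
Then $Y$ is perfect.
\end{lem}

\begin{proof}
Let $\sigma$ be the automorphism of $X\lt Y=A\lt Y\lt Y$ that transposes the two copies of $Y$.
By assumption, the composition of $Z\lt Y\to X\lt Y$ with $(\beta\lt Y)\sigma$ is zero.
Hence there is a morphism $\gamma:P\lt Y\to W\lt Y$ such that
\begin{equation}\label{key}
\gamma\circ(\alpha\lt Y)=(\beta\lt Y)\circ\sigma.
\end{equation}
Identify $T(X)$ with $T(A)\otimes_kT(Y)$.
As $T(\beta)\ne0$, there are homogeneous elements $a\in T(A)$ and $y\in T(Y)$ with $T(\beta)(a\otimes y)\ne0$.
Let $v\in T(Y)$ be any nonzero homogeneous element.
Applying $T$ to \eqref{key} and evaluating at $a\otimes v\otimes y$, we get
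$$
T(\gamma)\bigl(T(\alpha)(a\otimes v)\otimes y\bigr)=\pm\,T(\beta)(a\otimes y)\otimes v\ne0.
$$
So $T(\alpha)(a\otimes v)\ne0$, and the homogeneous map $v\mapsto T(\alpha)(a\otimes v)$ embeds $T(Y)$ into $T(P)$.
Since $T(P)$ is finite-dimensional, $Y$ is perfect.
\end{proof}

The next two lemmas serve to check the hypotheses of Lemma \ref{swap} for Ext modules.

\begin{lem}\label{dualize}
Let $B$ be a semidualizing complex, $X\in\D^-(R)$ a nonzero complex, and $\phi:Q\to X^\dag$ a morphism with $Q$ a $B$-perfect complex.
Then there is an exact triangle $Z\to X\xrightarrow{\alpha}P\to Z[1]$ with $P$ perfect, $P^\dag\cong Q$ and $Z^\dag\cong\Cone\phi$.
If $\depth\Cone\phi>\depth X^\dag$, then $T(\alpha)\ne0$.
\end{lem}

\begin{proof}
Write $Q=P^\dag$ with $P$ perfect.
By Remark \ref{facts}(4), $\phi=\alpha^\dag$ for some $\alpha:X\to P$.
Completing $\alpha$ to a triangle and applying $(-)^\dag$ gives the first assertion.

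Put $n=\depth X^\dag$, and suppose that $\depth\Cone\phi>n$.
Then $H^n(\RHom(k,\phi))$ is a surjection onto a nonzero module.
If $T(\alpha)=0$, then $k\lt\alpha$ is zero in $\D(k)$, and hence in $\D(R)$.
By adjunction, $\RHom(k,\phi)\cong(k\lt\alpha)^\dag$ is then zero, a contradiction.
\end{proof}

\begin{lem}\label{orth}
Let $B$ be a semidualizing complex and $N$ a nonzero $B$-reflexive module, and put $Y=N^\dag$.
Let $W$ be a perfect complex with $\sup W^*\le\depth N$, and let $Z\in\D^-(R)$ satisfy $\inf Z^\dag>\depth R$.
Then $\Hom_{\D(R)}(Z\lt Y,W\lt Y)=0$.
\end{lem}

\begin{proof}
Put $t=\depth R$ and $n=\depth N$.
From $N\cong Y^\dag$ and Remark \ref{facts}(3) we get $\sup Y=t-n$.
As $W$ is perfect, $W\lt Y\cong(W^*\lt N)^\dag$.
Adjunction now gives
\begin{align*}
\Hom_{\D(R)}(Z\lt Y,W\lt Y)&\cong\Hom_{\D(R)}(W^*\lt N,(Z\lt Y)^\dag)\\
&\cong\Hom_{\D(R)}(W^*\lt N,\RHom(Y,Z^\dag)).
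\end{align*}
The last group is zero, because $\sup(W^*\lt N)\le n$ and $\inf\RHom(Y,Z^\dag)>t-(t-n)=n$.
\end{proof}

The following theorem is the common source of Theorems \ref{main1} and \ref{main3}.
In this section $\phi$ and $\psi$ will be truncations; the extra generality is used in Section 4.

\begin{thm}\label{general}
Let $B$ be a semidualizing complex, and let $M$ and $N$ be nonzero finitely generated $R$-modules such that $N$ is $B$-reflexive.
Put $E=\RHom(M,N)$.
Suppose that there are morphisms $\phi:Q\to E$ and $\psi:Q'\to E$ from $B$-perfect complexes such that
$$
\inf\Cone\phi>\depth R\qquad\text{and}\qquad\sup Q'\le\depth N<\depth\Cone\psi.
$$
Then $\pd_RM<\infty$ and $N$ is $B$-perfect.
\end{thm}

\begin{proof}
Put $t=\depth R$, $Y=N^\dag$ and $X=M\lt Y$.
Then $X^\dag\cong\RHom(M,Y^\dag)\cong E$, and $\depth E=\depth N$ by Remark \ref{facts}(3).
Lemma \ref{dualize}, applied to $\phi$, gives an exact triangle $Z\to X\xrightarrow{\alpha}P\to Z[1]$ with $P$ perfect and $\inf Z^\dag>t$.
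Applied to $\psi$, it gives a morphism $\beta:X\to W$ with $W$ perfect, $W^*\lt B\cong Q'$ and $T(\beta)\ne0$.
Since $\sup B=0$, we have $\sup W^*=\sup Q'\le\depth N$.
By Lemmas \ref{orth} and \ref{swap}, $Y$ is perfect.
Thus $N\cong Y^\dag$ is $B$-perfect.

It remains to prove that $\pd_RM<\infty$.
From $N\cong Y^*\lt B$ we get $\sup Y^*=0$.
So $Y$ is isomorphic to a bounded complex of free modules concentrated in nonnegative degrees, and $\inf X\ge0$.
If $Z$ is nonzero, then
$$
t-\sup Z=\depth Z^\dag\ge\inf Z^\dag>t,
$$
so that $\sup Z<0$.
In either case the morphism $Z\to X$ is zero, and $X$ is a direct summand of $P$.
Therefore $X=M\lt Y$ is perfect, and so is $M$.
\end{proof}

\begin{cor}\label{semi}
Let $B$ be a semidualizing complex, and let $M$ and $N$ be nonzero finitely generated $R$-modules such that $N$ is $B$-reflexive.
If $\Ext^i_R(M,N)$ is $B$-perfect for all $0\le i\le\max\{\depth R,\depth N\}$, then $\pd_RM<\infty$ and $N$ is $B$-perfect.
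\end{cor}

\begin{proof}
Put $E=\RHom(M,N)$.
The complexes $\tau^{\le\depth R}E$ and $\tau^{\le\depth N}E$ are finite extensions of shifts of the given Ext modules, so they are $B$-perfect.
Their natural morphisms to $E$ satisfy the hypotheses of Theorem \ref{general}, since $\depth\tau^{>j}E\ge\inf\tau^{>j}E>j$ for every $j$.
\end{proof}

Taking for $B$ a dualizing complex answers Question \ref{q1}, and taking $B=R$ answers Question \ref{q2}.

\begin{cor}\label{inj}
Let $M$ and $N$ be nonzero finitely generated $R$-modules with $\id_R\Ext^i_R(M,N)<\infty$ for all $0\le i\le\dim R$.
Then $\pd_RM<\infty$ and $\id_RN<\infty$.
\end{cor}

\begin{proof}
Neither the hypothesis nor the conclusion is affected by completion.
So we may assume that $R$ has a dualizing complex $D$.
Since $\depth R$ and $\depth N$ are at most $\dim R$, the assertion follows from Corollary \ref{semi} with $B=D$ and Remark \ref{facts}(5).
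\end{proof}

\begin{cor}\label{proj}
Let $M$ and $N$ be nonzero finitely generated $R$-modules with $\pd_R\Ext^i_R(M,N)<\infty$ for all $0\le i\le\depth R$.
The following are equivalent:
$$
{\rm(a)}\ \pd_RM<\infty,\qquad{\rm(b)}\ \pd_RN<\infty,\qquad{\rm(c)}\ \Gdim_RN<\infty.
$$
If $R$ is Gorenstein, then all of them hold.
\end{cor}

\begin{proof}
Under (a), $\Ext^i_R(M,N)=0$ for $i>\depth R$.
Hence $\RHom(M,N)\cong M^*\lt N$ is perfect, which gives (b).
Clearly (b) implies (c).
Under (c), we have $\depth N\le\depth R$, and Corollary \ref{semi} with $B=R$ gives (a).
Over a Gorenstein ring, (c) always holds.
\end{proof}

We turn to the second way in which $\RHom(M,N)$ can be perfect, namely when both modules have finite injective dimension.
The implication (a)$\Rightarrow$(b) below is due to Kimura \cite[Theorem 1.2]{K}, with a shorter range of degrees.
The implication (b)$\Rightarrow$(a) is in \cite{HJM}.
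The new one is (c)$\Rightarrow$(b).

\begin{thm}\label{gid}
Suppose that $R$ has a dualizing complex.
Let $M$ and $N$ be nonzero finitely generated $R$-modules with $\pd_R\Ext^i_R(M,N)<\infty$ for all $0\le i\le\dim R$.
The following are equivalent:
$$
{\rm(a)}\ \id_RM<\infty,\qquad{\rm(b)}\ \id_RN<\infty,\qquad{\rm(c)}\ \Gid_RM<\infty.
$$
\end{thm}

\begin{proof}
Let $(-)^\dag$ be the dual with respect to the dualizing complex $D$.
Put $d=\dim R$, $t=\depth R$, $n=\depth N$, $Y=N^\dag$ and $E=\RHom(M,N)$.
The implication (a)$\Rightarrow$(c) is clear.

Assume (b).
Then $Y$ is perfect.
Also $\id_RN=t\le d$, so $E$ is perfect.
Hence $M\lt Y\cong E^\dag$ has finite injective dimension.
Since $\RHom(k,M\lt Y)\cong\RHom(k,M)\otimes_k(k\lt Y)$ and $Y\ne0$, we obtain (a).

Assume (c), and put $A=\RHom(D,M)$ and $X=A\lt Y$.
By Remark \ref{facts}(6),
$$
E\cong\RHom(A\lt D,\RHom(Y,D))\cong\RHom(A\lt Y,\RHom(D,D))\cong X^*.
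$$
Apply Lemma \ref{dualize}, with $R$ as the semidualizing complex, to the perfect truncations $\tau^{\le d}E$ and $\tau^{\le n}E$.
We get an exact triangle $Z\to X\to P\to Z[1]$ with $P$ perfect and $\inf Z^*>d$.
We also get a morphism $\beta:X\to W$ with $W$ perfect, $\sup W^*\le n$ and $T(\beta)\ne0$.

We claim that $\inf Z^\dag>t$.
We may assume $Z\ne0$.
Put $j=\inf Z^\dag$ and choose $\p\in\Ass H^j(Z^\dag)$.
Remark \ref{facts}(3) and (5) yield
\begin{align*}
j&=\depth_{R_\p}(Z^\dag)_\p=t-\dim R/\p-\sup Z_\p,\\
d&<\depth_{R_\p}(Z^*)_\p=\depth R_\p-\sup Z_\p.
\end{align*}
Therefore $j>t+d-\dim R/\p-\depth R_\p\ge t$, as claimed.

Lemma \ref{orth} with $B=D$ now gives $\Hom_{\D(R)}(Z\lt Y,W\lt Y)=0$.
By Lemma \ref{swap}, $Y$ is perfect, and (b) follows.
\end{proof}

For Tor modules no duality is needed, and one argument may be a complex.

\begin{thm}\label{tor}
Let $A\in\D^-(R)$ satisfy $\sup A=0$, and let $N$ be a nonzero finitely generated $R$-module.
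Assume that $W=H^0(A)\otimes_RN$ has finite projective dimension, and put $s=\sup\{i\mid\Tor_i^R(W,N)\ne0\}$.
\begin{enumerate}[\rm(1)]
\item One has $0\le s\le\min\{\pd_RW,\Rfd_RN\}$.
\item If $\pd_RH^{-i}(A\lt N)<\infty$ for all $0\le i\le s$, then $\pd_RN<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) As $W$ and $N$ are nonzero, $0\le s\le\pd_RW$.
Choose $\p\in\Ass\Tor_s^R(W,N)$.
Since $W\lt N\cong\RHom(W^*,N)$, Remark \ref{facts}(3) gives
$$
-s=\depth_{R_\p}(W\lt N)_\p=\depth N_\p-\pd_{R_\p}W_\p.
$$
Hence $s\le\depth R_\p-\depth N_\p\le\Rfd_RN$.

(2) Put $X=A\lt N$, $P=\tau^{\ge-s}X$ and $Z=\tau^{<-s}X$.
By assumption, $P$ is perfect.
The natural morphism $\beta:X\to H^0(X)=W$ induces an isomorphism on the degree zero part of $T$, so $T(\beta)\ne0$.
Moreover, $\sup(Z\lt N)<-s=\inf(W\lt N)$.
Thus Lemma \ref{swap} applies with $Y=N$.
\end{proof}

The next corollary contains Theorem \ref{main2}, as $\pd_R(M\otimes_RN)\le\depth R$ whenever it is finite.
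It also answers Question \ref{q3}.

\begin{cor}\label{tor cor}
Let $M$ and $N$ be nonzero finitely generated $R$-modules such that $p=\pd_R(M\otimes_RN)$ is finite.
\begin{enumerate}[\rm(1)]
\item If $\pd_R\Tor_i^R(M,N)<\infty$ for all $1\le i\le\min\{p,\Rfd_RN\}$, then $\pd_RN<\infty$.
\item If $\pd_R\Tor_i^R(M,N)<\infty$ for all $1\le i\le p$, then $\pd_RM<\infty$ and $\pd_RN<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{tor} with $A=M$ gives (1), and (2) follows by symmetry.
\end{proof}

When $\Rfd_RN=0$, no higher Tor module is involved.
The totally reflexive case of the following is the theorem of \cite{CDK} mentioned in the introduction.

\begin{cor}\label{mcm}
Let $M$ and $N$ be nonzero finitely generated $R$-modules, and suppose that $N$ is maximal Cohen--Macaulay or totally reflexive.
If $\pd_R(M\otimes_RN)<\infty$, then $N$ is free and $\pd_RM<\infty$.
\end{cor}

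\begin{proof}
In both cases $\depth N_\p\ge\depth R_\p$ for all $\p\in\spec R$.
Corollary \ref{tor cor}(1) shows that $\pd_RN<\infty$, so $N$ is free by the Auslander--Buchsbaum formula.
Then $M$ is a direct summand of $M\otimes_RN$.
\end{proof}

Taking for $A$ a Koszul complex gives a criterion that applies to arbitrary sequences, regular or not.

\begin{cor}
Let $\boldsymbol{x}$ be a finite sequence in $\m$, and let $N$ be a nonzero finitely generated $R$-module.
If the Koszul homology $H_i(\boldsymbol{x};N)$ has finite projective dimension for all $0\le i\le\Rfd_RN$, then so does $N$.
\end{cor}

There is also a version for rings that are not local.

\begin{cor}\label{global}
Let $R$ be a ring, and let $M$ and $N$ be finitely generated $R$-modules such that the support of $M$ contains that of $N$.
If $\pd_R\Tor_i^R(M,N)<\infty$ for all $0\le i\le\Rfd_RN$, then $\pd_RN<\infty$.
\end{cor}

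\begin{proof}
For each $\p$ in the support of $N$ we have $\Rfd_{R_\p}N_\p\le\Rfd_RN$.
Hence $\pd_{R_\p}N_\p<\infty$ by Corollary \ref{tor cor}(1).
A finitely generated module that has finite projective dimension locally has finite projective dimension \cite[Lemma 4.5]{BM}.
\end{proof}

\begin{rem}
The argument needs a nonzero perfect complex to compare with, and this is what the finiteness assumptions on Ext and Tor provide.
It does not settle the Auslander--Reiten conjecture for Gorenstein rings or the commutative Tachikawa conjecture, in which only vanishing is assumed.
\end{rem}

\section{Examples}

We first note that our hypotheses can hold with many nonzero Ext and Tor modules.
We then show that several of them cannot be weakened.

\begin{ex}
Let $R$ be a Cohen--Macaulay local ring with canonical module $\omega$.
Let $\boldsymbol{x}=x_1,\dots,x_g$ be a regular sequence, and put $M=R/(\boldsymbol{x})$.
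Then
$$
\Ext^i_R(M,M)\cong\Tor_i^R(M,M)\cong M^{\oplus\binom gi}\quad\text{and}\quad\Ext^i_R(M,\omega/\boldsymbol{x}\omega)\cong(\omega/\boldsymbol{x}\omega)^{\oplus\binom gi}.
$$
So the pair $(M,M)$ satisfies the hypotheses of Theorems \ref{main2} and \ref{main3}, and the pair $(M,\omega/\boldsymbol{x}\omega)$ satisfies those of Theorem \ref{main1}.
Further examples for Theorem \ref{main3} are constructed in \cite[Section 4]{K}.
\end{ex}

The ranges in Theorems \ref{main1} and \ref{main3} are optimal in every positive dimension.

\begin{ex}
Let $(R,\m,k)$ be a Gorenstein local ring of dimension $d\ge1$ that is not regular.
Let $N$ be a nonfree maximal Cohen--Macaulay module.
Then $\Ext^i_R(k,N)=0$ for all $i<d$, while $k$ and $N$ both have infinite projective and injective dimension.
For an example in which the Hom module is nonzero, take the pair $(R\oplus k,R)$.
Its Ext modules in degrees less than $d$ are free, but $\pd_R(R\oplus k)=\infty$.
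\end{ex}

Unlike Theorems \ref{main1} and \ref{main2}, Theorem \ref{main3} cannot be made unconditional.

\begin{ex}\label{hyp}
Let $k$ be a field, and let $S=k[y,z]/(y,z)^2$, with canonical module $\omega$.
Put $R=S\otimes_kS$ and $C=\omega\otimes_kS$.
Then $\RHom_R(C,C)\cong R$, so every $\Ext^i_R(C,C)$ is free.
However, $C$ is neither free nor injective.
As $R$ is Artinian, $\pd_RC=\id_RC=\infty$.
Thus the equivalent conditions of Corollary \ref{proj} and those of Theorem \ref{gid} can fail simultaneously.
\end{ex}

The next example shows that the range in Theorem \ref{main2} cannot be shortened in depth one.
We do not know whether it is optimal in higher depth.

\begin{ex}
Let $R=k[[u,v]]/(uv)$, $M=R/(u+v)$ and $N=R/(u^2)$.
Then $\depth R=\Rfd_RN=1$.
Since $u^2=u(u+v)$, the module $M\otimes_RN\cong M$ has projective dimension one.
On the other hand, $\Tor_1^R(M,N)\cong k$ has infinite projective dimension, while $\pd_RM=1$ forces the higher Tor modules to vanish.
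So $M\lt N$ is not perfect, and $\pd_RN=\infty$.
\end{ex}

The theorems of \cite{K} hold for the Gorenstein dimensions as well.
Ours do not.

\begin{ex}
Let $R=k[x,y,z]/(x^2,y^2,yz,z^2)$, $M=R/(xy)$ and $N=R/(x)$.
The ring $R$ is Artinian with socle $(xy,xz)$, so it is not Gorenstein.
As $(0:x)=(x)$, the module $N$ is totally reflexive, and its Matlis dual $N^\vee$ is Gorenstein injective.
Since $xy$ annihilates $N$, we have
$$
\Hom_R(M,N^\vee)\cong N^\vee,\qquad M\otimes_RN\cong N,\qquad\Hom_R(M,N)\cong N.
$$
The first syzygy of $M$ is $(xy)\cong k$, so $\Gdim_RM=\infty$.
Hence Theorems \ref{main1}, \ref{main2} and \ref{main3} all become false when $\pd$ and $\id$ are replaced by $\Gdim$ and $\Gid$.
\end{ex}

\subsection*{Complete intersection dimension}

We finish by extending Theorems \ref{main2} and \ref{main3} to the complete intersection dimension of \cite{AGP}.

\begin{dfn}
A \emph{quasi-deformation of codimension $c$} of a local ring $R$ is a diagram $R\to R'\leftarrow S$ of local homomorphisms, in which the first map is flat and the second is surjective with kernel generated by a regular sequence of length $c$.
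We write $L'=L\otimes_RR'$.
A finitely generated $R$-module $L$ has \emph{finite complete intersection dimension} if $\pd_SL'<\infty$ for some quasi-deformation.
\end{dfn}

Part (1) below should be compared with \cite[Proposition 4.6]{K}, which uses fewer Ext modules but assumes $\pd_RN<\infty$.
In our setting infinitely many of the Ext or Tor modules may really be nonzero.

\begin{prop}\label{ci}
Let $R\to R'\leftarrow S$ be a quasi-deformation of codimension $c$, and let $M$ and $N$ be nonzero finitely generated $R$-modules.
Assume one of the following.
\begin{enumerate}[\rm(1)]
\item $\Gdim_RN<\infty$, and $\pd_S\Ext^i_R(M,N)'<\infty$ for all $0\le i\le\depth S+c$.
\item $\pd_S\Tor_i^R(M,N)'<\infty$ for all $0\le i\le\depth S+c$.
\end{enumerate}
Then $\pd_SM'<\infty$ and $\pd_SN'<\infty$.
In particular, $M$ and $N$ have finite complete intersection dimension.
\end{prop}

\begin{proof}
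Put $L=R'\lt_SM'\in\D(R')$ and $r_j=\depth S+c-j$ for $0\le j\le c$.
Computing with the Koszul resolution of $R'$ over $S$, we see that $H^{-j}(L)\cong(M')^{\oplus\binom cj}$.

(1) Put $G=\RHom_{R'}(M',N')$ and $E_j=\RHom_{R'}(\tau^{\ge-j}L,N')$, and regard them as objects of $\D(S)$.
Then $E_0\cong G$ and $E_c\cong\RHom_S(M',N')$.
For $1\le j\le c$ there is an exact triangle
$$
E_{j-1}\to E_j\to F_j\to E_{j-1}[1],\qquad F_j=G[-j]^{\oplus\binom cj}.
$$
We construct morphisms $\phi_j:Q_j\to E_j$ with $Q_j$ perfect over $S$ and $\inf\Cone\phi_j>r_j$.
Take $Q_0=\tau^{\le r_0}G$.
Suppose that $\phi_{j-1}$ is given, and put $F'=\tau^{\le r_j}F_j$, which is perfect over $S$.
The composition $F'[-1]\to E_{j-1}\to\Cone\phi_{j-1}$ is zero, because $\sup F'[-1]\le r_j+1=r_{j-1}$.
Hence $F'[-1]\to E_{j-1}$ lifts to $Q_{j-1}$.
Let $Q_j$ be the cone of a lift.
The $3\times3$ lemma \cite[Proposition 1.1.11]{BBD} gives $\phi_j:Q_j\to E_j$ whose cone is an extension of $\tau^{>r_j}F_j$ by $\Cone\phi_{j-1}$.
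This completes the construction, and $\inf\Cone\phi_c>\depth S$.

Put $n=\depth N'$, and let $\psi$ be the composition $\tau^{\le n}G\to G\to E_c$.
Its source is perfect over $S$, since $n\le\dim_SN'$ may be improved to $n\le\depth R'\le r_0$ by the finiteness of $\Gdim_{R'}N'$.
Its cone is built by extensions from $\tau^{>n}G$ and the $F_j$ with $j\ge1$.
The depth of $G$ is $n$, over $S$ as over $R'$, so $\depth\Cone\psi>n$.
Finally, $\Gdim_SN'=\Gdim_{R'}N'+c<\infty$; see \cite{C}.
Theorem \ref{general}, applied over $S$ with $B=S$, gives the assertion.

(2) Put $G=M'\lt_{R'}N'$ and $X_j=(\tau^{\ge-j}L)\lt_{R'}N'$.
Then $X_0\cong G$ and $X_c\cong M'\lt_SN'$, and there are exact triangles
$$
F_j\to X_j\to X_{j-1}\to F_j[1],\qquad F_j=G[j]^{\oplus\binom cj}.
$$
We construct exact triangles $Z_j\to X_j\to P_j\to Z_j[1]$ with $P_j$ perfect over $S$ and $\sup Z_j<-r_j$.
Take $P_0=\tau^{\ge-r_0}G$.
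Given the triangle for $j-1$, put $F'=\tau^{\ge-r_j}F_j$.
The morphism $X_{j-1}\to F'[1]$ factors through $P_{j-1}$, because $\sup Z_{j-1}<-r_{j-1}\le\inf F'[1]$.
The $3\times3$ lemma then gives the triangle for $j$, with $P_j$ an extension of $P_{j-1}$ by $F'$, and $Z_j$ an extension of $Z_{j-1}$ by $\tau^{<-r_j}F_j$.

The module $W=H^0(X_c)=M'\otimes_SN'$ has finite projective dimension over $S$.
Therefore
$$
\sup(Z_c\lt_SN')<-\depth S\le\inf(W\lt_SN').
$$
Lemma \ref{swap}, applied over $S$ to the natural morphism $X_c\to W$, shows that $\pd_SN'<\infty$.
By symmetry, $\pd_SM'<\infty$.
\end{proof}

\end{document}
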